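\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Diederich--Ohsawa problem on domains of complexity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diederich and Ohsawa asked whether the Bergman distance of a smooth bounded pseudoconvex domain grows at least like $\log(1/\delta)$. We show that it is comparable to $\log(1/\delta)$ when the boundary locally admits $n-1$ commuting holomorphic symmetries that are independent over $\C$. No convexity or finite type is assumed. In particular, the answer is affirmative for all circular domains in $\C^2$. The proof rests on a theorem of Koebe type: on every simply connected pseudoconvex domain in $\C^n$ invariant under imaginary translations in $n-1$ variables, the Bergman kernel is determined by embedded balls, up to constants depending only on $n$.
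\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\C^n$ be a bounded domain, with Bergman kernel $K_\Omega(p)$ on the diagonal, Bergman distance $d_\Omega$ and Euclidean boundary distance $\delta_\Omega$. If $\Omega$ is pseudoconvex with $C^2$ boundary, then $d_\Omega$ is complete, and one would like to know its rate of growth. Diederich--Ohsawa \cite{DO} proved the lower bound $\log\log(1/\delta_\Omega)$, and B{\l}ocki \cite{Blocki} raised it to $\log(1/\delta_\Omega)/\log\log(1/\delta_\Omega)$. The hypotheses have since been weakened by Chen \cite{Chen} and Chen--Xiong \cite{CX}. Xiong--Zheng \cite{XZ} showed that both rates occur on planar domains of infinite connectivity, and raised the question of their sharpness in higher dimensions.

For smooth bounded pseudoconvex domains, Diederich--Ohsawa \cite[p.~182]{DO} asked whether
\begin{equation}\label{eq:DO}
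d_\Omega(p_0,p)\gtrsim\log\frac1{\delta_\Omega(p)},\qquad p\to\partial\Omega.
\end{equation}
This is known for locally convexifiable and locally $\C$-convexifiable domains \cite{Blocki,Nikolov}, for domains of finite type in $\C^2$ \cite{Catlin,Herbort}, and when the Ricci curvature of the Bergman metric is bounded below \cite{Zimmer1}. One cannot prove \eqref{eq:DO} in general by integrating a pointwise bound, since the Bergman metric in the normal direction need not dominate $1/\delta_\Omega$ \cite{DH}.

Our aim is to prove \eqref{eq:DO} for a class of domains whose Levi form may degenerate on a very irregular set.

\begin{definition}
A boundary point of $\Omega$ has \emph{complexity one} if, in some holomorphic coordinates $(z,w)\in\C\times\C^{n-1}$ near that point, $\Omega$ has a defining function independent of $\im w$.
\end{definition}

When $n=2$, this says that there is a holomorphic vector field, nonzero at the point, whose real part is tangent to $\partial\Omega$. The field is allowed to be complex tangential.

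\begin{theorem}\label{th:distance}
Let $\Omega\subset\C^n$, $n\ge2$, be a bounded pseudoconvex domain with $C^2$ boundary. Suppose that each boundary point satisfies one of the following conditions:
\begin{itemize}
\item[(a)] it has complexity one;
\item[(b)] $\Omega$ is convex near it in some holomorphic coordinates;
\item[(c)] $n=2$, and it is a smooth point of finite type.
\end{itemize}
Then
\begin{itemize}
\item[(1)] for fixed $p_0\in\Omega$,
\[
d_\Omega(p_0,p)\asymp\log\frac1{\delta_\Omega(p)},\qquad p\to\partial\Omega;
\]
\item[(2)] the Kobayashi distance satisfies $d^K_\Omega(p,q)\lesssim1+d_\Omega(p,q)$ for all $p,q\in\Omega$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Both conclusions hold for a bounded pseudoconvex domain in $\C^2$ with $C^2$ boundary that is invariant under $(z_1,z_2)\mapsto(e^{ia\theta}z_1,e^{ib\theta}z_2)$, $\theta\in\R$, where $ab\neq0$. They also hold in the Hartogs case $a=0$, $b=1$, if the boundary points on $\{z_2=0\}$ satisfy {\rm(b)} or {\rm(c)}.
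\end{corollary}

Theorem \ref{th:distance} comes from an estimate that requires no boundary regularity. Let $\B$ be the unit ball of $\C^n$. For any domain $\Omega$, consider the injective version of the Kobayashi--Eisenman volume,
\[
E_\Omega(p):=\inf\left\{|\det\Psi'(0)|^{-2};\ \Psi:\B\to\Omega\text{ holomorphic and injective},\ \Psi(0)=p\right\}.
\]
We always have $K_\Omega\le n!\,\pi^{-n}E_\Omega$, with equality for simply connected planar domains. Let us call a domain in $\C\times\C^{n-1}$ a \emph{fibered tube} if it is invariant under $(z,w)\mapsto(z,w+iy)$ for all $y\in\R^{n-1}$.

\begin{theorem}\label{th:kernel}
For every $n\ge2$ there is $c_n>0$ such that every simply connected pseudoconvex fibered tube $\Omega\subset\C^n$ satisfies
\[
c_nE_\Omega\le K_\Omega\le n!\,\pi^{-n}E_\Omega .
\]
\end{theorem}

\begin{remark}
Neither simple connectivity nor the number of symmetries can be relaxed. Let $\mathbb H$ be the right half-plane. On $(\C\setminus\{0,1\})\times\mathbb H^{n-1}$ we have $K=0<E$. The domain $\{|z_1|<1,\ |z_1z_2|<1\}\times\mathbb H^{n-2}$ is contractible and pseudoconvex, and has $n-2$ translation symmetries. Its kernel vanishes where $z_1=z_2=0$, because the first factor is a complete Reinhardt domain of infinite volume. But $E>0$ there, since $|\Psi_1\Psi_2|<1$ bounds $|d\Psi_1(0)|\,|d\Psi_2(0)|$.
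\end{remark}

Comparisons between the Bergman kernel and Eisenman volumes are known for convex and $\C$-convex domains \cite{NP,NT,Kar}, and for domains of bounded intrinsic geometry \cite{Zimmer2}. For the model domains $\{\re w>\varphi(z)\}\subset\C^2$ and the associated weighted spaces, sharp estimates have been obtained when $\Delta\varphi$ is doubling \cite{Christ}, and for certain $\varphi$ that are flat at a point \cite{Bharali}.

We finish with an outline. The Bergman kernel of a model domain is an integral over $\lambda$ of planar kernels with weights $e^{-2\lambda\varphi}$. An individual kernel can be very small, when $\lambda\Delta\varphi/2\pi$ is concentrated in lumps of nearly integral mass. This is the Aharonov--Bohm mechanism used by Christ--Fu \cite{CF}. In \S\ref{sec:plane} we show that a small kernel forces an arithmetic restriction on these masses, and that the restriction fails for sufficiently many $\lambda$. The tool is a one-sided variant of the Jacobian estimates of Ginzburg--Landau theory (cf. \cite{JS}). The resulting bound involves the modulus of an almost empty annulus, which measures the failure of uniform perfectness, as in Beardon--Pommerenke \cite{BP}. In \S\ref{sec:kernel} we use John's extremal ellipsoid method \cite{John} to choose the weights, and construct embedded balls of matching size. Theorem \ref{th:distance} is deduced in \S\ref{sec:distance}. The symmetry is essential to the method, and we do not decide \eqref{eq:DO} for arbitrary smooth domains.

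\section{Preliminaries}

We write $N=n-1$, $D_r=D(0,r)$, $\D=D_1$, and
\[
A(a,t):=\{z\in\C;\ e^{-t}<|z-a|<e^t\}.
\]
The mean of $f$ over $\partial D_r$ is $M_rf$. The Riesz measure of a subharmonic function $\varphi$ is $\Delta\varphi/2\pi$. The pairing $\ip{\cdot}{\cdot}$ on $\R^N$ is extended bilinearly to $\C^N$.

Both $K_\Omega$ and $E_\Omega$ decrease when $\Omega$ increases, and they obey the same transformation rule under biholomorphic maps. The kernel is continuous along increasing unions of domains. If $\Omega$ is bounded and pseudoconvex and $U'\Subset U$ are neighborhoods of a boundary point, then the Bergman kernels of $\Omega$ and $\Omega\cap U$ are comparable on $\Omega\cap U'$, and so are the Bergman metrics (cf. \cite{JP}).

If $\Omega\subset D_{2R}\times\C^N$ is pseudoconvex and contains $0$, then
\begin{equation}\label{eq:local}
K_{\Omega\cap\{|z|<R\}}(0)\le CK_\Omega(0)
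\end{equation}
with an absolute constant. To see this, cut off in the variable $z$ and apply H\"ormander's theorem with the weight $\log|z|^2+|z|^2/R^2$.

For a smooth subharmonic function $\varphi$ on $\C$, put
\[
K[\varphi]:=\sup\left\{|f(0)|^2;\ f\in\mathcal O(\C),\ \int_\C|f|^2e^{-2\varphi}\le1\right\}.
\]
Suppose that $\varphi_1,\dots,\varphi_N$ are such functions and that $\Omega'=\{\re w_i>\varphi_i(z),\ 1\le i\le N\}$ contains $0$. The Paley--Wiener theorem in $w$ gives the standard formula (cf. \cite{Haslinger})
\begin{equation}\label{eq:PW}
K_{\Omega'}(0)=\pi^{-N}\int_{(0,\infty)^N}\lambda_1\cdots\lambda_N\,K[\lambda_1\varphi_1+\dots+\lambda_N\varphi_N]\,d\lambda .
\end{equation}
We shall estimate the integrand by duality.

\begin{lemma}\label{lm:dual}
We have
\[
\pi^2K[\varphi]=\inf\left\{\int_\C|v_{\bar z}|^2|z|^{-2}e^{2\varphi};\ v\in C_0^\infty(\C),\ v=1\text{ near }0\right\}.
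\]
\end{lemma}

\begin{proof}
The functions $v_{\bar z}/z$ form a coset of $\{g_{\bar z};\ g\in C_0^\infty(\C\setminus\{0\})\}$ in $L^2(e^{2\varphi})$. The annihilator of this subspace consists of those $f\in L^2(e^{-2\varphi})$ that are holomorphic off $0$, hence entire. For such $f$ we have $\int fv_{\bar z}/z=-\pi f(0)$. Now apply the Hahn--Banach theorem.
\end{proof}

Finally, we need two facts about a smooth real function $F$ with small Dirichlet integral. If $\mathcal D=\int_{r_1<|z|<r_2}|\nabla F|^2$ and $r,r'\in[r_1,r_2]$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:circles}
|M_rF-M_{r'}F|^2\le\frac{\mathcal D}{2\pi}\log\frac{r_2}{r_1},\qquad
\int_{r_1}^{r_2}\Big(\mathop{\rm osc}_{\partial D_r}F\Big)^2\frac{dr}r\le2\pi\mathcal D.
\end{equation}
If $F=1$ on $\partial D_s$, $\int_{D_s}|\nabla F|^2\le\mathcal D$ and $Z=D_s\cap\{F=0\}$, then
\begin{equation}\label{eq:lines}
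|\re Z|\le4\,\mathrm{Cap}(Z)\le8s\,e^{-2\pi/\mathcal D},
\end{equation}
where $|\cdot|$ is length and $\mathrm{Cap}$ is logarithmic capacity. The first inequality is in \cite[\S5.3]{Ransford}. For the second, suppose that $Z$ is non-polar, and integrate $1-F$ against its equilibrium measure. The Green function of $D_s$ is at most $\log(2s/|z-\zeta|)$. Green's formula and the Cauchy--Schwarz inequality therefore give $1\le(\mathcal D/2\pi)\log(2s/\mathrm{Cap}(Z))$.

\section{Weighted Bergman Kernels in the Plane}\label{sec:plane}

This section is devoted to the following estimate.

\begin{proposition}\label{prop:plane}
Let $\varphi$ be smooth and subharmonic on $\C$, with Riesz measure $\mu$. Let $C_0,t\ge1$, and suppose that
\[
M_{1/2}\varphi\ge-C_0,\qquad\mu(D_{1/2})\le C_0,\qquad\mu(D_2)\ge1,
\]
and that $\mu(A(a,t))\ge1/t$ whenever $|a|\le4$. Then
\[
\int_c^2K[\lambda\varphi]\,d\lambda\ge\frac c{t^2},
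\]
where $c>0$ depends only on $C_0$.
\end{proposition}

We first isolate the arithmetic. Let $\{x\}$ be the fractional part of $x$, and $\|x\|$ its distance from $\mathbb Z$.

\begin{lemma}\label{lm:arith}
Let $0<\theta\le1$, $\beta_0=\theta/2000$ and $\eta=\beta_0/100$. Let $m\ge1$ and $m'\ge\theta$. Fix a sign $\pm$, and assume $m'\le m/2$ if the sign is $+$. Put $k_0=\max\{1,\lfloor m/2\rfloor\}$. Call $\lambda$ admissible if
\[
\lambda m=k\pm\beta,\qquad k\in\mathbb Z\cap(k_0/100,k_0],\qquad\eta<\beta<\beta_0,
\]
and
\begin{equation}\label{eq:adm}
\beta+\eta<\{\lambda m'\}<1-\eta .
\end{equation}
Then the admissible numbers lie in $[1/800,2]$ and form a set of measure at least $\beta_0/16$.
\end{lemma}

\begin{proof}
The first assertion follows from $m/4\le k_0\le m$. For the second, it suffices to show that \eqref{eq:adm} holds for a proportion at least $3/10$ of the pairs $(k,\beta)\in\{1,\dots,k_0\}\times(0,\beta_0)$. Indeed, the other restrictions remove a proportion at most $1/50$, so the measure is at least $k_0\beta_0/4m$. Put $\gamma=m'/m$.

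Suppose that $\gamma\le1/2$, and put $l=3\beta_0$. Then \eqref{eq:adm} holds for all $\beta$ if $\|k\gamma\|\ge l$. We claim that this is so for at least half of the $k$. If $\gamma\ge2l$, it holds for $k=1$ and cannot fail for two consecutive $k$. If $\gamma<2l$, it fails for at most $(k_0\gamma+2)\cdot4l/\gamma$ values of $k$. This is at most $k_0/2$, since $k_0\gamma\ge\theta/4>100l$.

Suppose that $\gamma>1/2$, so the sign is $-$. If \eqref{eq:adm} fails, then
\[
\gamma\beta-\eta\le k\gamma-j\le(\gamma+1)\beta+\eta
\]
for some integer $j$. For fixed $k$, at most $1+(\gamma+2)\beta_0$ values of $j$ occur. Two solutions $\beta_1<\beta_2$ with the same $j$ satisfy $(\gamma+1)(\beta_2-\beta_1)\le\beta_0+2\eta$. Thus the exceptional $\beta$ have measure at most $1.02\,\beta_0(2/3+2\beta_0)<0.7\,\beta_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:plane}]
Choose $\rho\in[1/2,2]$ with $\sigma:=\mu(D_\rho)\in[1,C_0]$. Replace $\varphi$ by $(\varphi(\rho z)-M_\rho\varphi)/\sigma$ and $t$ by $20C_0t$. We are then reduced to the case $t\ge20$ and
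\begin{equation}\label{eq:NC}
M_1\varphi=0,\qquad\mu(\D)=1,\qquad\mu(A(a,t))\ge1/t\quad(|a|\le2).
\end{equation}
Halving $t$ as long as possible, we may assume that either $t\le40$ or the last condition fails for $t/2$. In the latter case, the disc $\overline{D(a,e^{-t/2})}$ concerned must meet $\D$. Hence
\begin{equation}\label{eq:gap}
t\le40\qquad\text{or}\qquad\mu(D_4\setminus D_2)\le2/t .
\end{equation}
Put $\theta=1/(10t)$, and let $\beta_0,\eta$ be as in Lemma \ref{lm:arith}. From now on, $C$ denotes absolute constants. The proof has four parts.

(i) \emph{Two families of regions.} We choose regions $G_0,G_1$ depending on parameters $s,s'$.

\emph{Outer case}: $\mu(D_{e^{t+1}}\setminus D_3)\ge\theta$. Take $s\in[2,3]$, $s'\in[e^{t+1},2e^{t+1}]$, and
\[
G_0=D_s,\qquad G_1=D_{s'}\setminus\overline{D_s}.
\]

\emph{Inner case}: $\mu(D_{e^{t+1}}\setminus D_3)<\theta$. Choose $x_-<x_+$ so that the parts of $D_3$ in $\{\re z<x_-\}$ and in $\{\re z>x_+\}$ each have mass $\theta$. Choose $y_\pm$ in the same way for $\im z$. Suppose that $x_+-x_-$ and $y_+-y_-$ were both at most $e^{-t}$. Then some disc $\overline{D(a,e^{-t})}$ would contain all but $4\theta$ of the mass of $D_3$. It would meet $\D$, and $\mu(A(a,t))\le5\theta$, contrary to \eqref{eq:NC}. After a rotation, we thus have $x_+-x_->e^{-t}$. Take $s\in[3,4]$, $s'\in[x_-,x_+]$ and $G_0=D_s$. The line $\re z=s'$ cuts $G_0$ into two parts. Let $G_1$ be the one of smaller mass (the left one in case of equality).

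Put $m=\mu(G_0)$ and $m'=\mu(G_1)$. We apply Lemma \ref{lm:arith} with the sign $-$ in the outer case and $+$ in the inner case. All numbers that are admissible for some $(s,s')$ lie in one measurable set
\begin{equation}\label{eq:W}
W\subset[1/800,2],\qquad|W|\le C/t .
\end{equation}
This is trivial if $t\le40$. Otherwise, \eqref{eq:gap} shows that they all satisfy $\|\lambda\mu(D_2)\|\le5/t$.

Let $U(z)=\int_\D\log|z-\zeta|\,d\mu(\zeta)$. We claim that every admissible $\lambda$ satisfies
\begin{equation}\label{eq:skoda}
\int_\D e^{-2\lambda U}\le Ct .
\end{equation}
By Jensen's inequality, the potential $V$ of a measure on $\D$ of mass $\alpha<1$ satisfies $\int_\D e^{-2V}\le\pi/(1-\alpha)$. This proves \eqref{eq:skoda} when $m\ge2$, since then $\lambda\le3/4$. It also covers the outer case with $m<2$, since then $\lambda\le1-\eta$. There remains the inner case with $\lambda m=1+\beta$ and $\lambda\ge1/2$. Let $\nu_-$ and $\nu_+$ be the parts of $\lambda\mu|_\D$ in $\{\re z<x_-\}$ and $\{\re z>x_+\}$, with potentials $V_\pm$. They have mass at most $2\theta$, and every point is at distance at least $e^{-t}/2$ from one of these half-planes. Hence
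\[
e^{-2\lambda U}\le C\left(e^{-2(\lambda U-V_-)}+e^{-2(\lambda U-V_+)}\right).
\]
The measures $\lambda\mu|_\D-\nu_\pm$ have mass at most $\lambda(m-\theta)\le1-\theta/4$, and \eqref{eq:skoda} follows.

(ii) \emph{An almost positive measure.} Let $B\ge17$ be a large constant, to be chosen later, and let $c_B>0$ be sufficiently small in terms of $B$. Fix a number $\lambda$ that is admissible for some $(s,s')$ and satisfies
\begin{equation}\label{eq:small}
K[\lambda\varphi]<c_B/t .
\end{equation}
By Lemma \ref{lm:dual} and \eqref{eq:skoda}, there is $v\in C_0^\infty(\C)$, equal to $1$ near $0$, such that $\mathcal E:=\int|v_{\bar z}|^2|z|^{-2}e^{2\lambda\varphi}$ satisfies
\begin{equation}\label{eq:eps}
\varepsilon:=e^{8B}\mathcal E<\eta,\qquad\mathcal E\int_\D e^{-2\lambda U}\le1 .
\end{equation}
Write $*df=f_x\,dy-f_y\,dx$. Where $zv\ne0$, set
\[
\ell=\log|v/z|+\lambda\varphi,\qquad J=d\arg(v/z)+\lambda\,{*d\varphi}.
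\]
Then $dJ=2\pi\lambda\mu$, and
\[
|J-{*d\ell}|=2|v_{\bar z}/v|=2e^{-\ell}|v_{\bar z}|\,|z|^{-1}e^{\lambda\varphi}.
\]
For $j=1,2,3$, take a smooth function $\chi_j$ that equals $0$ on $(-\infty,-(j+1)B]$ and $1$ on $[-jB,\infty)$, with $0\le\chi_j'\le2/B$. The function $F_j=\chi_j(\ell)$ extends smoothly to $\C$. It has compact support, vanishes near the zeros of $v$, and equals $1$ near $0$. Notice that $F_{j+1}=1$ wherever $F_j>0$.

Consider the signed measures
\[
\omega_j:=\frac1{2\pi}\chi_j'(\ell)\,d\ell\wedge J+\lambda F_j\mu .
\]
They have smooth densities, and $2\pi\omega_j=d(F_jJ)$ off the origin. We have
\[
d\ell\wedge J\ge\tfrac12\left(|\nabla\ell|^2-|J-{*d\ell}|^2\right)dx\wedge dy,
\]
and $\ell\ge-4B$ wherever $\chi_j'(\ell)\neq0$. It follows that for every Borel set $G$,
\begin{equation}\label{eq:positive}
\omega_j(G)\ge\frac B{8\pi}\int_G|\nabla F_j|^2-\varepsilon .
\end{equation}
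The integral of $J$ over $\partial D_r$ tends to $-2\pi$ as $r\to0$. Stokes' theorem therefore gives
\begin{equation}\label{eq:total}
\omega_j(\C)=1 .
\end{equation}
Similarly, let $G$ be a bounded region with piecewise smooth boundary, with $0\notin\partial G$ and $F_j=1$ on $\partial G$. Since the periods of $d\arg(v/z)$ lie in $2\pi\mathbb Z$, we obtain
\begin{equation}\label{eq:quant}
\omega_j(G)\equiv\lambda\mu(G)\pmod1 .
\end{equation}

(iii) \emph{Most circles $\partial D_s$ lie in $\{F_1>0\}$.} On $\D$ we can write $\varphi=U+\re H$ with $H$ holomorphic and $H(0)=0$, because $M_1\varphi=M_1U=0$. For $r<1$, the Cauchy--Green formula reads
\[
1=M_r(ve^{\lambda H})-\frac1\pi\int_{D_r}\frac{v_{\bar z}e^{\lambda H}}z .
\]
By \eqref{eq:eps}, the last term has modulus less than $1/2$. Thus each circle $\partial D_r$ contains a point where $|ve^{\lambda H}|\ge1/2$. On this circle,
\[
-U\le\int_\D\log\frac1{|r-|\zeta||}\,d\mu(\zeta).
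\]
The right side is nonnegative, and its integral over $0<r<1$ is at most $2$. So it is at most $8$ for a set of $r\in[1/2,1)$ of measure at least $1/4$. For those $r$, the circle contains a point where $\ell\ge-17$, and hence $F_1=1$.

By \eqref{eq:positive} and \eqref{eq:total}, $\int_\C|\nabla F_1|^2\le16\pi/B$. Apply \eqref{eq:circles} on $1/2<|z|<4$. If $B$ is large, one of the circles just found has $M_rF_1\ge7/8$, so $M_sF_1\ge3/4$ for all $s\in[2,4]$. Consequently $F_1>0$ on $\partial D_s$, except for a set of $s\in[2,4]$ of measure at most $C/B$.

(iv) \emph{Counting.} Fix a non-exceptional $s$ such that $\lambda$ is admissible for $(s,s')$ for some $s'$. Let $\Sigma=\C\setminus G_0$ in the outer case and $\Sigma=G_0$ in the inner case, so that $G_1\subset\Sigma$. By \eqref{eq:total}, \eqref{eq:quant} and our choice of signs,
\[
\omega_j(\C\setminus\Sigma)\equiv-\beta\pmod1,\qquad j=2,3 .
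\]
The left side is at least $-\varepsilon>-\beta$, so it is at least $1-\beta$. We conclude that
\begin{equation}\label{eq:sigma}
\omega_2(\Sigma)\le\beta,\qquad\omega_3(\Sigma)\le\beta,\qquad\int_\Sigma|\nabla F_2|^2\le\frac{16\pi\beta_0}B\le\frac1{Bt}.
\end{equation}
Recall that $F_2=1$ on $\partial D_s$. In the outer case, \eqref{eq:circles} shows that $F_2>0$ on $\partial D_{s'}$, except for a proportion at most $C/B$ of the $s'$. In the inner case, \eqref{eq:lines} shows that $F_2>0$ on the chord $\re z=s'$, except for a proportion at most $32e^{t-2\pi Bt}\le C/B$.

For the remaining $s'\neq0$ we have $F_3=1$ on $\partial G_1$. By \eqref{eq:positive}, \eqref{eq:quant} and \eqref{eq:sigma},
\[
-\varepsilon\le\omega_3(G_1)\le\beta+\varepsilon,\qquad\omega_3(G_1)\equiv\lambda m'\pmod1 .
\]
This is incompatible with \eqref{eq:adm}.

We have shown that a number satisfying \eqref{eq:small} is admissible for a proportion at most $C/B$ of the pairs $(s,s')$. Average the conclusion of Lemma \ref{lm:arith} over these pairs. By Fubini's theorem and \eqref{eq:W},
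\[
\frac{\beta_0}{16}\le\left|\{\lambda\in W;\ K[\lambda\varphi]\ge c_B/t\}\right|+\frac C{Bt}.
\]
Since $\beta_0\asymp1/t$, a sufficiently large absolute constant $B$ makes the last term at most $\beta_0/32$. The proposition follows.
\end{proof}

\section{Proof of Theorem \ref{th:kernel}}\label{sec:kernel}

In this section, all constants depend only on $n$. We begin with a way of constructing polydiscs. Let $Pf$ denote the Poisson extension of the boundary values of $f$ on a disc.

\begin{lemma}\label{lm:disc}
Let $v_\tau(\xi)$ be continuous on $\R^N\times\overline\D$, sublinear in $\tau$ and superharmonic in $\xi$. Let $Q\subset\R^N$ be the compact convex set with support function $\tau\mapsto Pv_\tau(0)$.
\begin{itemize}
\item[(1)] For each $x\in Q$ there is a harmonic map $X:\D\to\R^N$ with $X(0)=x$ and $\ip\tau X\le Pv_\tau$ for all $\tau$.
\item[(2)] Suppose that $Pv_\tau(0)\ge|\tau|/2$ for all $\tau$. Then there is a holomorphic map $W:D_c\times D_c^N\to\C^N$, affine and injective in the second variable $\eta$, such that $W(0,0)=0$, $|\det\partial_\eta W(0,0)|\ge2^{-N}$, and
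\[
\ip\tau{\re W(\xi,\eta)}<Pv_\tau(\xi)\le v_\tau(\xi),\qquad\tau\ne0 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(1) For $\xi\in\partial\D$, let $Q_\xi$ have support function $v_\tau(\xi)$. The means of the measurable selections $x(\xi)\in Q_\xi$ form a compact convex set with support function $Pv_\tau(0)$ (cf. \cite{Aumann}). Take the Poisson integral of a selection with mean $x$.

(2) Choose $e_1,\dots,e_N\in Q_0:=Q\cap(-Q)$ with maximal determinant. This determinant is at least $2^{-N}$, and the points of $Q_0$ have coordinates of modulus at most $1$ in this basis. Let $X_i^\pm$ be given by (1) for $x=\pm e_i$, and let $X_0$ be the average of these $2N$ maps. The function $b_\tau=Pv_\tau-\ip\tau{X_0}$ is positive and harmonic for $\tau\neq0$. It is the average of the nonnegative functions $Pv_\tau-\ip\tau{X_i^\pm}$, so
\[
|\ip\tau{X_i^+-X_0}|\le2Nb_\tau .
\]
Take holomorphic maps with $\re W_0=X_0$, $W_0(0)=0$, and $\re W_i=X_i^+-X_0$, $W_i(0)=e_i$. Harnack's inequality and the gradient estimate give
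\[
|\ip\tau{W_i(\xi)}|\le CPv_\tau(0)\le C'b_\tau(\xi),\qquad|\xi|\le1/2,\quad1\le i\le N .
\]
In particular $\re W_i,\im W_i\in CQ_0$ there. In the basis $(e_i)$, the matrix $(W_1,\dots,W_N)$ is thus bounded on $D_{1/2}$ and equals the identity at $0$. It is therefore invertible on $D_c$. For small $c$, the map $W=W_0+\sum\eta_iW_i$ has the required properties.
\end{proof}

Now let $\Omega$ be as in Theorem \ref{th:kernel}, and let $p\in\Omega$. We may assume $\Omega\neq\C^n$. We prove $K_\Omega(p)\gtrsim E_\Omega(p)$ in four parts.

(i) \emph{Reduction to a smooth family of convex sets.} We use the fiber structure studied by Kiselman \cite{Kiselman}. By Bochner's tube theorem, each component $I$ of $\{x\in\R^N;\ (z,x)\in\Omega\}$ is convex. Suppose that $(z,x)$ and $(z,x')$ lie in $\Omega$ for all $z$ in a disc. The set of $z$ for which $x,x'$ belong to the same component is open. It is also closed, because $-\log\delta_\Omega(z,\cdot)$ is convex on each component. Hence the pairs $(z,I)$ form a Hausdorff Riemann domain $S$ over $\C$.

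The map $\Omega\to S$ has connected fibers and local sections, so $S$ is simply connected. After uniformizing $S$ and translating $w$, we may assume that $\Omega$ lies over $\D$ or $\C$, has convex fibers, and $p=0$.

It suffices to prove the estimate for each member of an increasing exhaustion. Restrict $z$ to a relatively compact disc, and $\re w$ to a ball so large that the fibers remain nonempty. Then
\[
u_\tau(z):=\sup\{\ip\tau x;\ x\in\R^N,\ (z,x)\in\Omega\}
\]
is sublinear and uniformly Lipschitz in $\tau\in\R^N$. It is superharmonic in $z$ by Kiselman's minimum principle. Its convolutions in $z$ with radial mollifiers increase to $u_\tau$. We may therefore assume that
\[
\Omega=\{(z,w)\in D_2\times\C^N;\ \ip\tau{\re w}<u_\tau(z)\text{ for all }\tau\ne0\},
\]
where $u_\tau$ is smooth near $\overline{D_2}$ and its $z$-derivatives are continuous in $(\tau,z)$. Put
\[
\mu_\tau=-\Delta u_\tau/2\pi,\qquad h(\tau,r)=M_ru_\tau .
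\]
Then $h$ is sublinear in $\tau$, and $r\,\partial_rh(\tau,r)=-\mu_\tau(D_r)$.

(ii) \emph{Normalization.} Maximize $r\det A$ over all $0<r\le1$ and all positive definite matrices $A$ with $|A\tau|\le h(\tau,r)$ for every $\tau$. Such pairs exist because $0\in\Omega$, and the maximum is attained because the fibers are uniformly bounded. By linear changes of $z$ and $w$, we arrange that it is attained at $r=1$, $A=I$. The base is now a disc $D_{2R}$ with $R\ge1$, and
\begin{equation}\label{eq:g}
|\tau|\le h(\tau,1)\le g(\tau):=h(\tau,1/20),\qquad\mu_\tau(D_{1/2})\le\frac{g(\tau)}{\log2}.
\end{equation}

Call a unit vector $e$ a contact vector if $h(e,1)=1$. There are contact vectors $e_1,\dots,e_L$, with $L\le N^2+1$, and numbers $c_j>0$ such that
\begin{equation}\label{eq:John}
\sum c_j\,e_j\otimes e_j=I,\qquad\text{and, if }R>1,\qquad\sum c_j\,\mu_{e_j}(\D)=1 .
\end{equation}
Indeed, let $R>1$, and suppose that $(I,1)$ is not in the closed convex cone generated by the pairs $(e\otimes e,\mu_e(\D))$. Separation gives a symmetric matrix $T$ and $s\in\R$ with $\operatorname{tr}T+s>0$ and $\ip{Te}e+s\mu_e(\D)<0$ for every contact vector. For small $\epsilon>0$, the pair $r=e^{\epsilon s}$, $A=I+\epsilon T$ then contradicts maximality. Thus \eqref{eq:John} follows from Carath\'eodory's theorem. If $R=1$, argue in the same way with $r$ fixed.

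Set $\tau_j=c_je_j$, $\tau_*=\sum\tau_j$ and $\mu_*=\sum\mu_{\tau_j}$. Taking traces gives $\sum c_j=N$. By the Cauchy--Binet formula, we can number the vectors so that
\begin{equation}\label{eq:det}
|\det(\tau_1,\dots,\tau_N)|\ge c .
\end{equation}
If $R>1$, then $\mu_*(\D)=1$, and since $\log20<3$,
\begin{equation}\label{eq:sumg}
\sum g(\tau_j)\le N+3 .
\end{equation}
When $R=1$ we can also arrange \eqref{eq:sumg}. For this, add $(0,1)$ to the generators of the cone. A separating pair then has $s\le0$, which is an allowed variation. So the vectors can be chosen with $\mu_*(\D)\le1$.

Consider the following condition.
\begin{itemize}
\item[$(*)_t$] There is $a$ with $|a|\le2$ such that $D(a,e^t)\subset D_R$ and $\mu_\tau(A(a,t))\le g(\tau)/t$ for all $\tau$.
\end{itemize}
It fails for large $t$. For a sufficiently large constant $t_0$ and all $t\ge t_0$, we shall prove:
\begin{align}
(*)_t\text{ fails}\quad&\Longrightarrow\quad K_\Omega(0)\gtrsim t^{-2},\label{eq:lower}\\
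(*)_t\text{ holds}\quad&\Longrightarrow\quad E_\Omega(0)\lesssim t^{-2}.\label{eq:upper}
\end{align}
In any case $E_\Omega(0)\lesssim1$, by Lemma \ref{lm:disc}(2) with $v_\tau=u_\tau$ and the map $(\xi,W(\xi,\eta))$. The theorem then follows by considering the first of $t_0,2t_0,4t_0,\dots$ for which $(*)_t$ fails.

(iii) \emph{Proof of \eqref{eq:lower}.} Suppose first that $R>e^t+2$. We claim that there is $\tau'$ with $g(\tau')\le1$ and
\begin{equation}\label{eq:witness}
(\mu_*+\mu_{\tau'})(D_R\cap A(b,2t))\ge\frac1{2t},\qquad|b|\le4 .
\end{equation}
If no closed disc of radius $e^{-2t}$ carries more than half of $\mu_*|_\D$, take $\tau'=0$. Otherwise, let $\overline{D(a,e^{-2t})}$ be such a disc. Since $(*)_t$ fails, there is $\tau'$ with $g(\tau')=1$ and $\mu_{\tau'}(A(a,t))>1/t$. A closed disc of radius $e^{-2t}$ cannot meet both $\overline{D(a,e^{-2t})}$ and $A(a,t)$. So $A(b,2t)$ contains one of these two sets, and \eqref{eq:witness} follows. If $R\le e^t+2$, we put $\tau'=0$.

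For $1\le i\le N$, set
\[
\theta_i=\tau_i+\kappa(\tau_*+\tau'),\qquad\varphi_i^0=-u_{\tau_i}-\kappa\Big(\sum_ju_{\tau_j}+u_{\tau'}\Big).
\]
By \eqref{eq:det}, a small constant $\kappa>0$ gives $|\det(\theta_1,\dots,\theta_N)|\ge c$. On $\Omega$ we have $-\ip{\theta_i}{\re w}>\varphi_i^0(z)$.

Take $\vartheta\in C_0^\infty(D_{2R})$ equal to $1$ on $D_{3R/2}$. Take a smooth radial function $\psi$ that vanishes on $\overline{D_R}$ and has $\Delta\psi>0$ elsewhere. For large $M$, the functions $\varphi_i=\vartheta\varphi_i^0+M\psi$ are subharmonic on $\C$. They equal $\varphi_i^0$ on $D_R$. The linear map $(z,w)\mapsto(z,(-\ip{\theta_i}w)_i)$ sends $\Omega\cap\{|z|<R\}$ into the domain $\Omega'$ of \eqref{eq:PW}. Hence \eqref{eq:local} gives
\[
K_\Omega(0)\gtrsim K_{\Omega'}(0),
\]
with a constant independent of $M$.

Let $\varphi=\kappa^{-1}\sum\alpha_i\varphi_i$, where $\alpha_1=1$ and $\alpha_2,\dots,\alpha_N\in[1,2]$. On $D_R$, its Riesz measure dominates $\mu_*+\mu_{\tau'}$. For large $M$, it satisfies the hypotheses of Proposition \ref{prop:plane}, with $2t$ in place of $t$ and $C_0=C_0(n)$. Indeed, the first two follow from \eqref{eq:g} and \eqref{eq:sumg}. The mass of $D_2$ is at least $1$, by \eqref{eq:John} if $R>1$ and by the choice of $M$ if $R=1$. The last hypothesis follows from \eqref{eq:witness} if $R>e^t+2$. Otherwise it follows from the choice of $M$, since $A(b,2t)\supset D_{R+6}\setminus D_{R+5}$.

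Integrating in \eqref{eq:PW} along the rays through the points $\kappa^{-1}\alpha$, we obtain $K_{\Omega'}(0)\gtrsim t^{-2}$.

(iv) \emph{Proof of \eqref{eq:upper}.} Let $a$ be as in $(*)_t$, and put $m(\tau)=\mu_\tau(\overline{D(a,e^{-t})})$. Now $R>1$, so \eqref{eq:John} and \eqref{eq:sumg} give
\[
m_*:=\sum m(\tau_j)\ge1-(N+3)/t\ge1/2 .
\]
There are two cases.

\emph{Case 1}: $|a|\ge1/10$. We construct a polydisc that winds around $a$. Write $u_\tau=u^0_\tau+u^1_\tau$, where
\[
u^1_\tau(z)=-\int_{A(a,t)}\log\frac{|z-\zeta|}{\max\{1/20,|\zeta|\}}\,d\mu_\tau(\zeta)\ge-\frac{g(\tau)}t\log(1+20|z|).
\]
Then $M_{1/20}u^1_\tau=0$, and $u^0_\tau$ is harmonic on $A(a,t)\supset\overline{D_{1/20}}$. Thus $u^0_\tau(0)=g(\tau)$.

The function $z(\xi)=a-ae^\xi$ maps the closed disc $|\xi|\le t/8$ into $A(a,t)$, and $u^1_\tau\circ z\ge-g(\tau)/2$ there. On this disc we therefore have $P(u_\tau\circ z)(0)\ge|\tau|/2$. After rescaling, Lemma \ref{lm:disc}(2) gives a holomorphic map
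\[
\Psi(\xi,\eta)=(z(\xi),W(\xi,\eta)):D_{ct}\times D_c^N\to\Omega,\qquad\Psi(0)=0,\quad|\det\Psi'(0)|\ge c .
\]
It remains to show that $\Psi$ is injective once $c$ is decreased.

Average $P(u^1_\tau\circ z)\le u^1_\tau\circ z$ over $|z|=1/20$, using the branch $\xi=\log(1-z/a)$ that vanishes at $0$. This gives $P(u^1_\tau\circ z)(0)\le0$. By Harnack's inequality, $P(u^1_\tau\circ z)\le Cg(\tau)$ on $D_{t/16}$. Let $H$ be holomorphic on the strip $\{\xi;\ z(\xi)\in A(a,t)\}$ with $\re H=\sum_ju^0_{\tau_j}\circ z$. Then
\[
H(\xi+2\pi i)=H(\xi)-2\pi im_* .
\]
The holomorphic function $F=\ip{\tau_*}W-H$ satisfies
\[
\re F\le\sum_jP(u^1_{\tau_j}\circ z)\le C,\qquad\re F(0)=-\sum_jg(\tau_j)\ge-C .
\]
After decreasing $c$, its oscillation is therefore less than $1$. If $\Psi(\xi,\eta)=\Psi(\xi',\eta')$, then $\xi'=\xi+2\pi ik$ for an integer $k$, and the two values of $F$ differ by $2\pi ikm_*$. Hence $k=0$, and then $\eta=\eta'$. Thus $E_\Omega(0)\lesssim t^{-2}$.

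\emph{Case 2}: $|a|<1/10$. We first remove the influence of distant mass. Let $\rho=e^{t/2}$. By \eqref{eq:g} and $(*)_t$ we have $\mu_\tau(D_\rho)\le2g(\tau)$, so $h(\tau,\rho)\ge-tg(\tau)$. By \eqref{eq:det}, each unit vector $\tau$ equals $\tau^+-\tau^-$, where $\tau^\pm$ are combinations of $\tau_1,\dots,\tau_N$ with bounded nonnegative coefficients. Sublinearity and \eqref{eq:sumg} give $g(\tau^\pm)\le C$, and hence
\[
h(\tau,\rho)\ge h(\tau^+,\rho)-h(\tau^-,\rho)\ge-Ct .
\]
The convex set with support function $h(\cdot,\rho)$ thus contains a point $x$ with $|x|\le Ct$.

Let $X$ be given by Lemma \ref{lm:disc}(1) on $D_\rho$, with $X(0)=x$. Let $G$ be holomorphic with $\re G=X-x$ and $G(0)=0$, and put $\tilde u_\tau=u_\tau-\ip\tau{\re G}$. The function $Pu_\tau-\ip\tau X$ is nonnegative and harmonic on $D_\rho$, and is at most $Ctg(\tau)$ at $0$. By Harnack's inequality, its oscillation on $|z|\le e^{t/4}$ is $O(te^{-t/4}g(\tau))$. On the same set, the Green function of $D_\rho$ is $\log(\rho/|z-\zeta|)+O(e^{-t/4})$. The Riesz decomposition and Jensen's formula now give
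\begin{equation}\label{eq:Riesz}
\tilde u_\tau(z)=h(\tau,1)-\int_{D_\rho}\log\frac{|z-\zeta|}{\max\{1,|\zeta|\}}\,d\mu_\tau(\zeta)+O\Big(\frac{g(\tau)}t\Big),\qquad|z|\le e^{t/4}.
\end{equation}

For $|s|\le s_0:=t/100$, let $v_\tau(s)$ be the mean of $\tilde u_\tau$ over $|z-a|=e^s/2$. It is sublinear in $\tau$ and concave in $s$. The mean of $\log|z-\zeta|$ over this circle is $\log\max\{e^s/2,|\zeta-a|\}$. We split the integral in \eqref{eq:Riesz} between $\overline{D(a,e^{-t})}$ and $A(a,t)$. For large $t_0$, this yields
\begin{gather}
|v_\tau(s)-h(\tau,1)-m(\tau)(\log2-s)|\le g(\tau)/50,\label{eq:v1}\\
\tilde u_\tau(z)\ge v_\tau(s)-g(\tau)/50\qquad\text{if }|z-a|\le e^s/4 .\label{eq:v2}
\end{gather}
Moreover $g(\tau)\le h(\tau,1)+3m(\tau)+3g(\tau)/t$, so $h(\tau,1)+m(\tau)\log2\ge0.22\,g(\tau)$. It follows from \eqref{eq:v1} that
\[
v_\tau(0)\ge g(\tau)/5,\qquad v_\tau(s_0)+v_\tau(-s_0)\ge0 .
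\]
The second inequality says that the sum of the convex sets with support functions $v_\tau(\pm s_0)$ contains $0$. So there is $y\in\R^N$ with $\pm s_0\ip\tau y\le v_\tau(\pm s_0)$ for all $\tau$. By concavity,
\begin{equation}\label{eq:v3}
v_\tau(s)-s\ip\tau y\ge g(\tau)/10,\qquad|s|\le s_0/2 .
\end{equation}
We also have $s_0\ip{\tau_*}y\le\sum v_{\tau_j}(s_0)\le C-m_*s_0$, so $|y|\ge c$.

For $|\xi|<s_0/2$, $|\eta_0|<1/10$, and $\eta\in\C^N$ with $\ip y\eta=0$ and $|\eta|<1/20$, define
\[
\Psi(\xi,\eta_0,\eta)=(z,\ G(z)+\xi y+\eta),\qquad z=a+(\eta_0-a)e^\xi .
\]
By \eqref{eq:v2} and \eqref{eq:v3} with $s=\re\xi$, this map takes values in $\Omega$. It is injective, since $w-G(z)$ determines $\xi$ and $\eta$, and then $z$ determines $\eta_0$. Finally, $\Psi(0)=0$ and $|\det\Psi'(0)|=|y|$. Thus $E_\Omega(0)\lesssim t^{-2}$ in this case too, and Theorem \ref{th:kernel} is proved. \qed

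\section{Proof of Theorem \ref{th:distance}}\label{sec:distance}

Put $k_p=K_\Omega(\cdot,p)/\sqrt{K_\Omega(p)}$. By Kobayashi \cite{Kobayashi}, the Bergman speed of a curve $p(s)$ is the norm of the component of $dk_{p(s)}/ds$ orthogonal to $k_{p(s)}$.

We also use a theorem of Berndtsson--Charpentier \cite{BC}. If $\Omega$ is bounded and pseudoconvex, and $u<0$ is a bounded $C^2$ plurisubharmonic function, then the Bergman projection of $\Omega$ is bounded on $L^2(\Omega,|u|^{-1/2})$. By duality, it is bounded on $L^2(\Omega,|u|^{1/2})$ as well.

\begin{proposition}\label{prop:criterion}
Let $\Omega$ and $u$ be as above, and suppose that $K_\Omega\gtrsim E_\Omega$ on $\Omega$. Then, for fixed $p_0$,
\[
\log\frac1{|u(p)|}\lesssim1+d_\Omega(p_0,p),\qquad d^K_\Omega(p,q)\lesssim1+d_\Omega(p,q).
\]
\end{proposition}

\begin{proof}
For each $p$, choose an injective holomorphic map $\Psi:\B\to\Omega$ with $\Psi(0)=p$ and $K_\Omega(p)|\det\Psi'(0)|^2\ge c$. Put $B_p=\Psi(\frac14\B)$. The mean value property provides a function $g_p$, supported in $B_p$, whose Bergman projection is $k_p$ and for which $(g_p\circ\Psi)\det\Psi'$ is a constant of modulus at most $C$ on $\frac14\B$.

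Let $m_p=\inf_{B_p}|u|$. Since $|u|\circ\Psi$ is positive and superharmonic on $\B$, its mean over $\frac14\B$ is at most $4^nm_p$. Therefore
\[
\int_\Omega|k_p|^2|u|^{\pm1/2}\lesssim\int_{B_p}|g_p|^2|u|^{\pm1/2}\lesssim m_p^{\pm1/2}.
\]
With $f=-\log|u|$, it follows that $\int(f+\log m_p)^2|k_p|^2\le C$. Thus $f$ has uniformly bounded variance with respect to the probability densities $|k_p|^2$. Its mean $\Lambda(p)=\int f|k_p|^2$ satisfies
\[
\Lambda(p)\ge-\log m_p-C\ge-\log|u(p)|-C .
\]

If $f$ is bounded, the derivative of $\Lambda$ along a curve is
\[
2\re\int_\Omega(f-\Lambda(p))\,k_p\,\overline{dk_p/ds}.
\]
The function $(f-\Lambda(p))k_p$ is orthogonal to $k_p$ and has bounded norm. So $\Lambda$ is Lipschitz with respect to $d_\Omega$. In general, apply this to truncations of $f$, which have no larger variance, and pass to the limit. This proves the first estimate.

Next, $1=\int k_p\overline{g_p}$ implies $\|k_p\|_{L^2(B_p)}\ge b$ for a constant $b>0$. Consider a curve of Bergman length at most $b/2$ starting at $q$. For each point $p$ on it we have $\big\||k_p|-|k_q|\big\|_{L^2(\Omega)}\le b/2$, and so $\|k_q\|_{L^2(B_p)}\ge b/2$. Hence at most $4/b^2$ of these sets $B_p$ are pairwise disjoint. They all have uniformly bounded Kobayashi diameter. Taking a maximal disjoint family, we cover the curve by a bounded number of Kobayashi balls of bounded radius. The curve is connected, so its Kobayashi diameter is bounded. Subdividing an arbitrary curve gives the second estimate.
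\end{proof}

The upper bound needs no symmetry.

\begin{lemma}\label{lm:upper}
If $\Omega$ is bounded and pseudoconvex with $C^1$ boundary, then $d_\Omega(p_0,p)\lesssim\log(1/\delta_\Omega(p))$ as $p\to\partial\Omega$.
\end{lemma}

\begin{proof}
Let $G$ be the intersection of $\Omega$ with a small ball centered at a boundary point. It is star-shaped with respect to every point of some ball $Q\Subset G$. Let $q$ be the center of $Q$. By localization and compactness, it suffices to bound the Bergman length in $G$ of a suitable curve from $p$ to a fixed compact set, for $p$ near the boundary point.

Put $p_\lambda=p+\lambda(q-p)$ and $v(\lambda)=\log K_G(p_\lambda)$. Let $\kappa>0$ be small, $0<s\le1/2$ and $\lambda\in D(s,\kappa s)$. Then $p_\lambda$ is the image of $p_{s/2}$ under a homothety with center in $Q$ and ratio in $[1/2,1]$. This homothety maps $G$ into itself, so $v(\lambda)\le v(s/2)+C$. By Jensen's formula,
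\[
\int_{D(s,\kappa s/2)}\Delta v\lesssim v(s/2)-v(s)+C .
\]
Integrate against $ds/s$ over $[\epsilon,1/2]$, where $\epsilon=\delta_\Omega(p)^{n+1}$. Since $|v(s)|\lesssim\log(1/s)$, we get
\[
\int_{\{2\epsilon<|\lambda|<1/4,\ |\arg\lambda|<\kappa/8\}}\Delta v\lesssim\log\frac1\epsilon .
\]
The Bergman metric on this complex line is $\frac14\Delta v\,|d\lambda|^2$. By the Cauchy--Schwarz inequality, some ray crosses the sector with length $O(\log(1/\epsilon))$. Its outer endpoint lies in a fixed compact subset of $G$. The initial piece $|\lambda|\le2\epsilon$ has bounded length, since Cauchy's estimate bounds the metric near $p$ by $C\delta_\Omega(p)^{-n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:distance}]
We claim that $K_\Omega\gtrsim E_\Omega$. By compactness, it suffices to check this near each boundary point.

In case (b), it follows from localization and the estimate of Nikolov--Pflug \cite{NP} for convex domains. In case (c), it follows from Catlin \cite{Catlin}. Both results bound the kernel at $p$ from below by a constant divided by the volume of a polydisc centered at $p$ and contained in the domain, in suitable holomorphic coordinates.

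In case (a), take coordinates centered at the boundary point, with defining function $r(z,\re w)$. For small $\epsilon$, the set
\[
S=\{r(z,\re w)<0,\ |z|^2+|\re w|^2<\epsilon^2\}
\]
is a star-shaped fibered tube. It is locally pseudoconvex, hence pseudoconvex. The set $S'=S\cap\{|\im w|<\epsilon\}$ is the intersection of $\Omega$ with a neighborhood of the point. Since $\re w$ is bounded on $S$, there is $c>0$ such that each holomorphic map $\B\to S$ with center near $0$ sends $c\B$ into $S'$. By localization and Theorem \ref{th:kernel}, near $0$ we have
\[
K_\Omega\gtrsim K_{S'}\ge K_S\gtrsim E_S\gtrsim E_{S'}\gtrsim E_\Omega .
\]
This proves the claim.

By Diederich--Forn{\ae}ss \cite{DF}, there is a negative $C^2$ plurisubharmonic function $u$ on $\Omega$ with $|u|\asymp\delta_\Omega^\alpha$ for some $\alpha>0$. Proposition \ref{prop:criterion} and Lemma \ref{lm:upper} now give both assertions.
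\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The generator of the rotations can be straightened wherever it is nonzero. So every boundary point that is not fixed has complexity one. In the Hartogs case, the fixed points are those on $\{z_2=0\}$. If $ab\ne0$, only the origin is fixed. It cannot lie on $\partial\Omega$, because the unit normal there would be fixed by the rotations.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aumann} R. J. Aumann, \emph{Integrals of set-valued functions}, J. Math. Anal. Appl. 12 (1965), 1--12.

\bibitem{BP} A. F. Beardon and Ch. Pommerenke, \emph{The Poincar\'e metric of plane domains}, J. London Math. Soc. 18 (1978), 475--483.

\bibitem{BC} B. Berndtsson and Ph. Charpentier, \emph{A Sobolev mapping property of the Bergman kernel}, Math. Z. 235 (2000), 1--10.

\bibitem{Bharali} G. Bharali, \emph{On the growth of the Bergman metric near a point of infinite type}, arXiv:1904.02584.

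\bibitem{Blocki} Z. B{\l}ocki, \emph{The Bergman metric and the pluricomplex Green function}, Trans. Amer. Math. Soc. 357 (2005), 2613--2625.

\bibitem{Catlin} D. Catlin, \emph{Estimates of invariant metrics on pseudoconvex domains of dimension two}, Math. Z. 200 (1989), 429--466.

\bibitem{Chen} B.-Y. Chen, \emph{Bergman kernel and hyperconvexity index}, Anal. PDE 10 (2017), 1429--1454.

\bibitem{CX} B.-Y. Chen and Y. Xiong, \emph{Quantitative hyperconvexity and the Bergman distance}, arXiv:2610.34339.

\bibitem{Christ} M. Christ, \emph{On the $\bar\partial$ equation in weighted $L^2$ norms in $\C^1$}, J. Geom. Anal. 1 (1991), 193--230.

\bibitem{CF} M. Christ and S. Fu, \emph{Compactness in the $\bar\partial$-Neumann problem, magnetic Schr\"odinger operators, and the Aharonov--Bohm effect}, Adv. Math. 197 (2005), 1--40.

\bibitem{DF} K. Diederich and J. E. Forn{\ae}ss, \emph{Pseudoconvex domains: bounded strictly plurisubharmonic exhaustion functions}, Invent. Math. 39 (1977), 129--141.

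\bibitem{DH} K. Diederich and G. Herbort, \emph{The Bergman metric in the normal direction: a counterexample}, Michigan Math. J. 47 (2000).

\bibitem{DO} K. Diederich and T. Ohsawa, \emph{An estimate for the Bergman distance on pseudoconvex domains}, Ann. of Math. 141 (1995), 181--190.

\bibitem{Haslinger} F. Haslinger, \emph{Bergman and Hardy spaces on model domains}, Illinois J. Math. 42 (1998), 458--469.

\bibitem{Herbort} G. Herbort, \emph{Estimation on invariant distances on pseudoconvex domains of finite type in dimension two}, Math. Z. 251 (2005), 673--703.

\bibitem{JP} M. Jarnicki and P. Pflug, \emph{Invariant Distances and Metrics in Complex Analysis}, de Gruyter, 1993.

\bibitem{JS} R. L. Jerrard and H. M. Soner, \emph{The Jacobian and the Ginzburg--Landau energy}, Calc. Var. Partial Differential Equations 14 (2002), 151--191.

\bibitem{John} F. John, \emph{Extremum problems with inequalities as subsidiary conditions}, Courant Anniversary Volume, Interscience, 1948, 187--204.

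\bibitem{Kar} D. Kar, \emph{Geometric estimates and comparability of Eisenman volume elements with the Bergman kernel on ($\C$-)convex domains}, arXiv:2401.05096.

\bibitem{Kiselman} C. O. Kiselman, \emph{The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. 49 (1978), 137--148.

\bibitem{Kobayashi} S. Kobayashi, \emph{Geometry of bounded domains}, Trans. Amer. Math. Soc. 92 (1959), 267--290.

\bibitem{Nikolov} N. Nikolov, \emph{Estimates of invariant distances on ``convex'' domains}, arXiv:1210.7223.

\bibitem{NP} N. Nikolov and P. Pflug, \emph{Estimates for the Bergman kernel and metric of convex domains in $\C^n$}, Ann. Polon. Math. 81 (2003), 73--78.

\bibitem{NT} N. Nikolov and P. J. Thomas, \emph{Comparison of the Bergman kernel and the Carath\'eodory--Eisenman volume}, arXiv:1812.07563.

\bibitem{Ransford} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

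\bibitem{XZ} Y. Xiong and Z. Zheng, \emph{Bergman functions on weakly uniformly perfect domains}, arXiv:2303.03241.

\bibitem{Zimmer1} A. Zimmer, \emph{A lower bound for the K\"ahler--Einstein distance from the Diederich--Forn{\ae}ss index}, arXiv:2003.07301.

\bibitem{Zimmer2} A. Zimmer, \emph{Hankel operators on domains with bounded intrinsic geometry}, arXiv:2105.15011.

\end{thebibliography}

\end{document}
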